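\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
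\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\title[Vanishing of log Andr\'e--Quillen homology]{Vanishing of logarithmic Andr\'e--Quillen homology:\\ arbitrary monoids and arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the homological criterion for log regularity to arbitrary monoids. For toric monoids we prove, in every characteristic, that after extracting roots the vanishing of any one higher log Andr\'e--Quillen homology module characterizes log complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

The degrees in which the Andr\'e--Quillen homology of the residue field of a local ring vanishes are completely known. Degrees $2$ and $3$ go back to Andr\'e and Quillen (see \cite{An}), and eventual vanishing to Avramov (see \cite{Av99}). A single arbitrary degree was treated by Halperin \cite{Ha} in characteristic zero and by Briggs and Iyengar \cite{BI} in general:

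\begin{theorem*}
Let $(A,\mm,k)$ be a noetherian local ring. The set of $n\ge2$ with $H_n(A,k,k)\ne0$ is empty if $A$ is regular, is $\{2\}$ if $A$ is a singular complete intersection, and contains every $n\geq2$ otherwise.
\end{theorem*}

Now let $\alpha\colon M\to A$ be a local prelog structure and $\mm_M=M-M^*$. Using Gabber's log cotangent complex \cite[\S8]{Ol}, put
\[H_n(A,M):=H_n((A,M),(k,M/\mm_M),k).\]
Conde-Lago and Majadas \cite{CM} proved that, if $M$ is finitely generated and integral and $M^\gp$ is free, then Kato's log regularity \cite{Ka} is equivalent to $H_2(A,M)=0$, and implies $H_n(A,M)=0$ for $n\ge3$. They call $(A,M)$ a log complete intersection when $H_3(A,M)=0$. Lodh \cite{Lo} has recovered these criteria for fine log schemes from a criterion for t-flatness, and Takeuchi \cite{Ta} has given a criterion by Frobenius--Witt differentials.

We improve the theorem of \cite{CM} in two directions. First we remove the hypotheses on the monoid. As in \cite{CM}, log regularity is understood in its Tor form (Definition~\ref{def}). Torsion in $M^\gp$ only adds an explicit direct summand to $H_2$, so we leave it aside here (see Theorem~\ref{regular}).

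\begin{theorem*}
Let $(A,M)$ be a local prelog ring with $A$ noetherian and $M^\gp$ torsion free, where $M$ need be neither finitely generated nor integral. Then $(A,M)$ is log regular if and only if $H_2(A,M)=0$. For a log ring in which $\alpha(M)$ consists of non-zerodivisors, this vanishing forces $M$ to be integral and $M/M^*$ to be finitely generated.
\end{theorem*}

There is also a version over arbitrary valuation rings (Theorem~\ref{valuation}).

Our main result concerns all the remaining degrees. The literal log analogue of the classical theorem is false: there is a toric log point with $H_3\neq0$ and $H_n=0$ for all $n\ge4$ (Example~\ref{cone}). Extracting roots of the monoid repairs this. For $M$ fine, saturated and sharp, put $M_r=\frac1rM$ and $A_r=A\otimes_{\Z[M]}\Z[M_r]$. In Theorem~\ref{main} we prove:

\begin{theorem*}
There is an integer $r_0$, depending only on $M$, such that for every noetherian local prelog ring $(A,M)$ and every $r\ge r_0$, the set of $n\ge2$ with $H_n(A_r,M_r)\ne0$ is
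\begin{enumerate}
\item[(i)] empty, if $(A,M)$ is log regular;
\item[(ii)] $\{2\}$, if $(A,M)$ is a log complete intersection but is not log regular;
\item[(iii)] the set of all $n\ge2$, otherwise.
\end{enumerate}
\end{theorem*}

We have $H_2(A_r,M_r)\cong H_2(A,M)$, so degree $2$ is the theorem of \cite{CM}. The trivial monoid gives the classical theorem. One may take $r$ invertible in $A$, so that the cover is Kummer \'etale. For $n=4$ every $r\ge2$ works, which is optimal (Proposition~\ref{four}). We have not been able to decide whether $r\geq2$ suffices for all $n$.

The problem is one about a quotient of a toric ring which need not have finite flat dimension, so \cite{Av99} and \cite{BI} do not apply. Sch\"urg's recent theorem \cite{Sc} needs no such finiteness, but assumes vanishing in all large degrees. The theory of almost small homomorphisms of Avramov and Iyengar \cite{AI} treats a single degree when a certain factorial is invertible. It gives another route in residue characteristic zero (Remark~\ref{last}), but not in general. Our proof replaces finite flat dimension by the finite global dimension of a noncommutative resolution of the toric ring, due to \v{S}penko and Van den Bergh \cite{SV}. We need the exact value of this dimension, found by Faber, Muller and Smith \cite{FMS}.

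Section~\ref{LH} fixes notation and splits the log cotangent complex of the residue field. Section~\ref{RE} treats degree $2$. Section~\ref{RI} contains two results of homological algebra in which monoids play no role, and Section~\ref{CI} combines them to prove the main theorem. Results of \cite{CM} are quoted with the numbering of the arXiv version.

\section{The homology of the residue field}\label{LH}

Monoids are commutative, and so are rings, except for the algebras denoted $\Lambda$.

\begin{definition}\label{def}
A \emph{local prelog ring} $(A,M)$ is a local ring $(A,\mm,k)$ with a monoid homomorphism $\alpha\colon M\to(A,\cdot)$ such that $\alpha(\mm_M)\subset\mm$. No finiteness is assumed. Let $\aaa\subset\Z[M]$ be the ideal spanned by $\mm_M$, so that $\Z[M]/\aaa=\Z[M^*]$, and put
\[I=\aaa A,\qquad T=\Tor_1^{\Z[M]}(A,\Z[M^*]),\qquad \bar A=A\otimes^{\mathbf L}_{\Z[M]}\Z[M^*].\]
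Thus $\bar A$ is a simplicial ring with $\pi_0=A/I$ and $\pi_1=T$. We call $(A,M)$ \emph{log regular} if $A/I$ is a regular noetherian ring and $T=0$. This is the condition of \cite[Definition 6.2]{CM}, and it is Kato's in the noetherian, fine and saturated case \cite[Theorem 6.1]{Ka}.

Let $N=M/\mm_M$. It is $M^*\sqcup\{0\}$ if $\mm_M\neq\emptyset$, and $M$ otherwise. Put $G=\ker(M^\gp\to N^\gp)$, which is $M^\gp$ in the first case and trivial in the second.
\end{definition}

From \cite[4.2, 4.3, 4.9]{CM} we use the equality $H_n((A,M),(B,M),-)=H_n(A,B,-)$, the Jacobi--Zariski sequence, and the natural triangle
\[\LL_{\Z[N]|\Z[M]}\otimes_{\Z[N]} k\xrightarrow{(u,v)}\LL_{k|A}\oplus(X_{N|M}\otimes^{\mathbf L}_\Z k)\longrightarrow\LL_{(k,N)|(A,M)}\longrightarrow,\]
where $X_{N|M}$ is the cone of $M^\gp\to N^\gp$. These hold for arbitrary prelog rings.

\begin{proposition}\label{split}
For every local prelog ring and every $n\geq1$,
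\[H_n(A,M)\cong H_n(\bar A,k,k)\oplus\Tor_{n-1}^\Z(G,k),\]
and $H_n(A,k,k)$ maps to the first summand by the canonical map.
\end{proposition}

\begin{proof}
The map $\Z[N]\to k$ factors through the direct factor $\Z[M^*]$ of $\Z[N]$. By derived base change the source of $u$ is $\LL_{\bar A|A}\otimes k$, so the cone of $u$ is $\LL_{k|\bar A}$. As $X_{N|M}\simeq G[1]$, it remains to prove $v=0$. We may assume $\mm_M\ne\emptyset$.

The map $M\to N$ factors through the submonoid
\[M'=\{(m,m)\mid m\in M^*\}\cup(M^\gp\times\{0\})\subset M^\gp\times N.\]
The element $\varepsilon=(1,0)$ is idempotent and $\varepsilon M'=M^\gp\times\{0\}$. Hence $M^\gp\to M'^{\,\gp}$ is bijective, and $X_{N|M}\simeq X_{N|M'}$. On the other hand, $\Z[M']\to\Z[N]$ becomes the identity of $\Z[M^*]$ after inverting $1-\varepsilon$, whose image in $k$ is $1$. By naturality $v$ factors through $\LL_{\Z[N]|\Z[M']}\otimes k\simeq0$.
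\end{proof}

\begin{corollary}\label{low}
If $A/I$ is noetherian, then $H_2(\bar A,k,k)=0$ if and only if $A/I$ is regular and $T=\mm T$.
\end{corollary}

\begin{proof}
By the Hurewicz theorem for the cotangent complex \cite[25.3.6.1]{Lu}, $H_i(\bar A,A/I,k)$ is zero for $i\le1$ and is $T\otimes_Ak$ for $i=2$. This gives an exact sequence
\[H_3(A/I,k,k)\to T\otimes_Ak\to H_2(\bar A,k,k)\to H_2(A/I,k,k)\to0.\]
The last module vanishes exactly when $A/I$ is regular, and then so does the first \cite[6.26]{An}.
\end{proof}

\section{Regularity}\label{RE}

For a general monoid $T$ is not of finite type. The next lemma allows us to use Nakayama's lemma nevertheless. We call the elements of $\mm_M-\mm_M^2$ \emph{irreducible}.

\begin{lemma}\label{finite}
Assume that $A$ is noetherian and $\dim_kT\otimes_Ak<\infty$. Then $T$ is an $A$-module of finite type, and the irreducible elements $x$ with $\alpha(x)\ne0$ form finitely many $M^*$-orbits.
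\end{lemma}

\begin{proof}
Let $C=A\otimes_{\Z[M]}\aaa$, so that $T$ is the kernel of the multiplication $\mu\colon C\to I$, and $\dim_kC\otimes_Ak<\infty$. We have $\mu(a)b=\mu(b)a$ for $a,b\in C$. So if $\mu(a_1),\dots,\mu(a_s)$ generate $I$, then $IC\subset\sum Aa_i$. Moreover
\[C/IC=A\otimes_{\Z[M]}\aaa/\aaa^2=\bigoplus_x A/\big(I+(\alpha(g)-1\mid g\in M^*,\ gx=x)\big),\]
where $x$ runs over representatives of the orbits of irreducible elements. The summands are cyclic, so only finitely many are non-zero. Hence $C$, and with it $T$, is of finite type. Finally, $gx=x$ gives $(\alpha(g)-1)\alpha(x)=0$, so the summand of $x$ is non-zero when $\alpha(x)\ne0$.
\end{proof}

\begin{theorem}\label{regular}
Let $(A,M)$ be a local prelog ring with $A$ noetherian and $M$ arbitrary. The following are equivalent:
\begin{enumerate}
\item[(i)] $(A,M)$ is log regular.
\item[(ii)] The canonical injection $\Tor_1^\Z(G,k)\to H_2(A,M)$ is bijective. If $M^\gp$ is torsion free, this means $H_2(A,M)=0$.
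\end{enumerate}
When they hold, we also have:
\begin{enumerate}
\item[(a)] If $0\notin\alpha(M)$, then $M/M^*$ is finitely generated.
\item[(b)] If $M/M^*$ is finitely generated and $M^*$ acts freely on $M$, then $H_n(A,M)=0$ for all $n\ge3$.
\item[(c)] If $\alpha(M)$ consists of non-zerodivisors and $\alpha$ is injective on $M^*$, then $\alpha$ is injective, $M$ is integral, and {\rm(a)} and {\rm(b)} apply.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence follows from Proposition~\ref{split}, Corollary~\ref{low}, Lemma~\ref{finite} and Nakayama's lemma.

(a) By Krull's intersection theorem $\bigcap_j\mm_M^j=\emptyset$. So every non-unit is a product of irreducible elements, and Lemma~\ref{finite} applies.

(b) By R\'edei's theorem $M/M^*$ is finitely presented. Lift its generators to $x_1,\dots,x_s\in\mm_M$. The relations then hold up to finitely many units, which generate a group $G_0$. Let $M_0$ be the submonoid generated by $G_0$ and the $x_i$. The presentation provides an inverse to $M_0/G_0\to M/M^*$. Since the actions are free, $\Z[M]=\Z[M_0]\otimes_{\Z[G_0]}\Z[M^*]$, which is flat over $\Z[M_0]$. Thus replacing $M$ by $M_0$ does not change $\bar A$, and we may assume that $\Z[M]$ is noetherian.

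We now argue as in the local flatness criterion; all Tor's are over $\Z[M]$. Suppose $\Tor_n(A,\Z[M^*])=0$ for some $n\ge1$, and let $Q_j=\Tor_n(A,\aaa^j)$. Each $\aaa^j/\aaa^{j+1}$ is free over $\Z[M^*]$, so $\Tor_n(A,\aaa/\aaa^j)=0$ and $Q_j\to Q_1$ is onto for all $j\geq1$. Resolving the Rees algebra of $\aaa$ by finite free graded $\Z[M][t_1,\dots,t_s]$-modules, we see that $\bigoplus Q_j$ is of finite type over $A[t_1,\dots,t_s]$. So $Q_{j+1}=\sum t_iQ_j$ for large $j$, and its image in $Q_1$ lies in $IQ_1$. Therefore $\Tor_{n+1}(A,\Z[M^*])=Q_1=0$. By induction $\bar A\simeq A/I$, which is regular, and Proposition~\ref{split} gives the result.

(c) Here $M^*$ acts freely. As above $\Tor_1(A,\Z[M]/\aaa^j)=0$ for all $j$. So $I^j/I^{j+1}=A\otimes_{\Z[M]}\aaa^j/\aaa^{j+1}$ is free over $A/I$ on the orbits in $\mm_M^j-\mm_M^{j+1}$. Every element of $M$ lies in one of these sets ($j\geq0$). Hence $\alpha(m)=\alpha(m')$ implies $m'=gm$ with $g\in M^*$. Then $\alpha(g)=1$, so $g=1$. Thus $M$ embeds in the monoid of non-zerodivisors of $A$.
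\end{proof}

\begin{theorem}\label{valuation}
Let $V$ be a valuation ring, $P=V-\{0\}$, and $M\supset P$ an integral monoid with $M^*=V^*$. Let $A$ be a local ring essentially of finite presentation over $R=V\otimes_{\Z[P]}\Z[M]$, with $M\to A$ local. Then conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{regular} are equivalent. They hold if and only if $A$ is flat over $R$ and $A/I$ is regular, and they imply $H_n(A,M)=0$ for all $n\ge3$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the residue field of $V$. Every finitely generated $P$-subset of $M$ is free, so $\Z[M]$ is flat over $\Z[P]$. The ideal spanned by $\mm_P$ is the filtered union of the ideals $t\Z[P]$, $t\in\mm_P$, and each $t$ is a non-zerodivisor in $\Z[P]$ and in $V$. Hence
\[R\otimes^{\mathbf L}_{\Z[M]}\Z[M^*]\simeq V\otimes^{\mathbf L}_{\Z[P]}\Z[V^*]\simeq\kappa,\qquad \bar A\simeq A\otimes_R^{\mathbf L}\kappa.\]
Write $A=R'/J$, with $R'$ a localization of a polynomial $R$-algebra in finitely many variables and $J$ finitely generated. The ring $R'\otimes_R\kappa$ is noetherian. So $A/I$ is noetherian and $T\subset J\otimes_R\kappa$ is of finite type, and Corollary~\ref{low} gives (i)$\Leftrightarrow$(ii). By the local flatness criterion for algebras essentially of finite presentation \cite[Tag 0471]{St}, $T=\Tor_1^R(A,\kappa)$ vanishes if and only if $A$ is flat over $R$. In that case $\bar A\simeq A/I$.
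\end{proof}

\begin{examples}
(i) Some hypothesis on $A$ is needed. Let $A$ be the trivial square-zero extension of $k[[x,y]]$ by $k((y))[x^{\pm1}]/k((y))[x]$, and let $M=\N$ with generator mapping to $x$. Then $A/I=k[[y]]$ and $T\cong k((y))$. So $H_2(A,M)=0$ although $T\ne0$.

(ii) The hypothesis of (a) is needed. For $A=k$ and $M=\mathbb Q_{\ge0}$ we have $\aaa=\aaa^2$, and so $T=0$.

(iii) Freeness is needed in (b). Let $M=\langle g^{\pm1},x\mid gx=x\rangle$ map to $A=k[[x]]$ with $\alpha(g)=1$. Then $\Z[M^*]$ has a periodic resolution with maps $x$ and $g-1$, so $\pi_0\bar A=k$, $\pi_1\bar A=0$ and $\pi_2\bar A=k$. By the Hurewicz theorem, $H_2(A,M)=0\ne H_3(A,M)$.
\end{examples}

\section{Rigidity}\label{RI}

In this section $(R,\mm,k)$ is a noetherian local ring, $J=(f_1,\dots,f_c)\subset\mm$ and $S=R/J$. We write $K$ for the Koszul algebra over $R$ with $\partial e_i=f_i$, and $E$ for the exterior algebra over $\Z$ on $e_1,\dots,e_c$, with zero differential. Complexes are concentrated in degrees $\ge0$. We recall Gulliksen's operators \cite{Gu}, in the form given by Avramov and Buchweitz \cite{AB}.

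\begin{definition}
For a dg $E$-module $X$, let $X\langle t\rangle=\bigoplus_{\nu\in\N^c}t^{(\nu)}X$, where $t^{(\nu)}$ has degree $2|\nu|$. Let $\chi_i$ be the operator which lowers $\nu_i$ by one and kills the terms with $\nu_i=0$. We give $X\langle t\rangle$ the differential $\partial-\sum e_i\chi_i$. It commutes with the $\chi_i$. For dg $K$-modules $Z$ and $X$, put
\[\langle Z,X\rangle_R=(Z\otimes_RX)\langle t\rangle,\qquad e_i\in E\text{ acting as }1\otimes e_i-e_i\otimes1.\]
\end{definition}

The functor $X\mapsto X\langle t\rangle$ is exact, and filtering by $|\nu|$ shows that it preserves quasi-isomorphisms. So if one argument of $\langle-,-\rangle_R$ is $R$-free, the same holds in the other argument.

\begin{lemma}\label{free}
Let $X$ be a dg $E$-module with underlying graded module $E\otimes_\Z W$. For $w\in W$ write $\partial w\equiv\partial_0w+\sum e_i\theta_i(w)$ modulo $(e)^2X$. Then the projection $X\langle t\rangle\to X/(e)X=(W,\partial_0)$ is a quasi-isomorphism, under which $\chi_i$ corresponds in homology to $\theta_i$.
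\end{lemma}

\begin{proof}
For the first claim, filter by the degree in $W$ and use that $E\langle t\rangle\to\Z$ is a homotopy equivalence. A cycle $x_0+\sum t_ix_i+\cdots$ satisfies $\partial x_0=\sum e_ix_i$. If $x_0=w+\sum e_iw_i+\cdots$, comparing coefficients of $e_i$ shows that $x_i$ projects to $\theta_i(w)-\partial_0w_i$.
\end{proof}

The first two steps of the next proof adapt the method of Briggs \cite{Br} and Briggs--Iyengar \cite{BI}. We give them in full, since we do not assume finite projective dimension.

\begin{proposition}\label{gap}
Assume that $f_1,\dots,f_c$ generate $J$ minimally and that $H_n(R,S,k)=0$ for some $n\ge2$. Let $Z$ be a dg $K$-module which is free of finite rank over $R$ and has homology of finite length. Then $\langle Z,S\rangle_R$ has bounded homology.
\end{proposition}

\begin{proof}
\emph{Step 1: a derivation.} Represent $\LL_{S|R}$ by a minimal complex $L$ of finite free $S$-modules. Then $L_n=0$, so $P=L_{<n}$ is a direct summand of $L$, and $P_1\otimes k=J/\mm J$.

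Let $R[Y]\to S$ be a minimal model \cite[\S7.2]{Av98}. This is a resolution by a free strictly graded-commutative dg algebra on variables $Y=\bigsqcup_{j\geq1}Y_j$, with $Y_1=\{e_1,\dots,e_c\}$, $R[Y_1]=K$ and $\partial Y\subset\mm R[Y]+(Y)^2$. Let $\mathcal P\to S$ be a simplicial polynomial resolution with $\mathcal P_0=R$. Its normalization $\mathcal N$, with the shuffle product, is a strictly graded-commutative resolution of $S$. So there is a map of dg algebras $R[Y]\to\mathcal N$ over $S$. The universal derivation $\mathcal P\to\Omega_{\mathcal P|R}\otimes_{\mathcal P}S$ induces a derivation $\mathcal N\to L$. By composition we get an $R$-linear derivation $R[Y]\to P$ of degree $0$ which commutes with $\partial$. It sends $e_i$ to an element of $P_1$ with class $\pm f_i$ in $J/\mm J$.

Since $R[Y]\to S$ is a surjective quasi-isomorphism, we can lift $P$, one degree at a time, to a dg $R[Y]$-module $\tilde P$ which is free on the same graded basis. The kernel of $\tilde P\to P$ is acyclic, so by induction on the variables the derivation lifts to a derivation $R[Y]\to\tilde P$ commuting with $\partial$. Put $F=k\otimes_RR[Y]$ and $\yy=(Y)F$. Reducing modulo $\mm$, we obtain a derivation
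\[\delta\colon F\longrightarrow F\otimes_kV,\qquad V=P\otimes_Sk,\qquad\delta\partial=\partial\delta.\]
Here $V_j=0$ for $j\ge n$, the $\delta(e_i)$ form a basis of $V_1$, $\partial Y\subset\yy^2$, and $\partial V\subset\yy\otimes V$.

\emph{Step 2: nilpotence.} Write $F=E\otimes W$ with $W=k[Y_{\ge2}]$, and let $\ww=(Y_{\ge2})W$. The maps $\theta_i$ of Lemma~\ref{free} are derivations of $W$ of degree $-2$ which preserve $\ww$. Let $\tau_i$ be the induced endomorphism of $\ww/\ww^2=kY_{\ge2}$.

Take $y\in Y_j$ with $j\ge\max(n,4)$. As $V_j=0$, we have $\delta(y)\in\yy\otimes V$, and hence $\delta(\partial y)=\partial\delta(y)\in\yy^2\otimes V$. Now
\[\partial y\equiv\sum_ie_i\tau_i(y)+\omega\pmod{\yy^3},\]
with $\omega$ quadratic in $Y_{\ge2}$. So the component of $\delta(\partial y)$ in $(\yy/\yy^2)\otimes V_1$ is $\pm\sum\tau_i(y)\otimes\delta(e_i)$, and therefore $\tau_i(y)=0$. Thus $\tau_i$ vanishes in large degrees. Since it lowers degrees, it is nilpotent. By the Leibniz rule $\theta_i$ is nilpotent on every $\ww^h/\ww^{h+1}$. As $\ww^{j+1}$ is zero in degree $j$, for each $j$ the map $\theta_i^m\colon W_{j+2m}\to W_j$ is zero for large $m$.

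\emph{Step 3: finiteness.} For a dg $K$-module $Z'$, let $D(Z')$ be the degreewise Matlis dual of $H_*\langle Z',R[Y]\rangle_R$. It is a graded module over $R[\chi]=R[\chi_1,\dots,\chi_c]$. Since $\langle k,R[Y]\rangle_R=F\langle t\rangle$, Step 2 and Lemma~\ref{free} show that every element of $D(k)$ is killed by a power of each $\chi_i$. Using truncations and composition series, $Z$ is obtained from shifts of $k$ by finitely many extensions and quasi-isomorphisms. So $D(Z)$ has the same property.

On the other hand, $\langle Z,R[Y]\rangle_R\simeq\langle Z,S\rangle_R=(Z\otimes_RS)\langle t\rangle$. The dg $R\otimes E$-module $Z\otimes_RS$ has homology of finite length, so it too is built from finitely many shifts of $k$. The dual of $k\langle t\rangle$ is $k[\chi]$, so $D(Z)$ is of finite type over $R[\chi]$. Being also $\chi$-torsion, it is zero in almost all degrees.
\end{proof}

\begin{proposition}\label{bound}
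Let $\Lambda$ be a module-finite associative $R$-algebra of finite global dimension, and $X$ a finitely generated left $\Lambda/J\Lambda$-module whose support over $R$ is $V(J)$. Let $Z\ne0$ be a dg $K$-module, free of finite rank over $R$, with $\partial Z\subset\mm Z$ and $e_iZ\subset\mm Z$ for all $i$. If $\langle Z,X\rangle_R$ has bounded homology, then
\[c+\dim R/J\le\gldim\Lambda.\]
\end{proposition}

\begin{proof}
Let $U\to X$ be a semifree resolution over $K\otimes_R\Lambda$, with finitely many basis elements in each degree. It is also a $\Lambda$-free resolution of $X$. Put $\bar U=U/(J,e_1,\dots,e_c)U$. This is a complex of finite free $\Lambda/J\Lambda$-modules with $H_0(\bar U)=X$.

Let $\Sigma$ be a simple right $\Lambda$-module; it is killed by $\mm$. The complex of free $\Lambda$-modules $\langle Z,U\rangle_R\simeq\langle Z,X\rangle_R$ has bounded homology, and $\pd_\Lambda\Sigma<\infty$. So
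\[\Sigma\otimes_\Lambda\langle Z,U\rangle_R=\big((Z/\mm Z)\otimes_k(\Sigma\otimes_\Lambda U)\big)\langle t\rangle\]
has bounded homology. Since $\partial$ and the $e_i$ vanish on $Z/\mm Z$, this complex is a non-empty direct sum of shifts of $(\Sigma\otimes_\Lambda U)\langle t\rangle$. By Lemma~\ref{free} the latter is quasi-isomorphic to $\Sigma\otimes_\Lambda\bar U$.

There are finitely many simple modules. So there is $j_0$ with $H_j(C\otimes_\Lambda\bar U)=0$ for all $j>j_0$ and all right $\Lambda/J\Lambda$-modules $C$ of finite length. The same then holds for every finitely generated $C$, by induction on $\dim_RC$. Indeed, after dividing by the $\mm$-power torsion we can choose a $C$-regular element $x\in\mm$. By induction $x$ acts surjectively on $H_j(C\otimes_\Lambda\bar U)$, and Nakayama's lemma applies. In particular $\bar U$ has bounded homology.

Choose a prime $\pp\supset J$ with $\dim R/\pp=\dim R/J$, and let $h\ge0$ be maximal with $H_h(\bar U)_\pp\ne0$. The filtration of $U/JU$ by the powers of $(e_1,\dots,e_c)$ has quotients $\bar U[i]^{\binom ci}$, $0\le i\le c$. Its last step is the subcomplex $\bar U[c]$, and at $\pp$ the other quotients have no homology in degrees $\ge h+c$. Hence
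\[\Tor^\Lambda_{h+c}(\Lambda/J\Lambda,X)_\pp=H_h(\bar U)_\pp\ne0,\]
and $c\le\gldim\Lambda_\pp$.

It remains to see that $\gldim\Lambda_\qq\ge\gldim\Lambda_{\qq'}+1$ for primes $\pp\subset\qq'\subsetneq\qq$. Take a non-zero finitely generated $\Lambda_{\qq'}$-module of maximal projective dimension. It is the localization of a finitely generated $\Lambda_\qq$-submodule $C$. Any $x\in\qq-\qq'$ is $C$-regular, so the long exact sequence of Ext and Nakayama's lemma give $\pd C/xC\geq\pd C+1$.
\end{proof}

\section{Complete intersections}\label{CI}

From now on $M$ is fine, saturated and sharp, and is written additively. Thus $M=\sigma\cap\Gamma$, where $\Gamma=M^\gp\cong\Z^d$ and $\sigma$ is a cone with non-empty interior, defined by finitely many inequalities $\ell_h\ge0$ with $0\ne\ell_h\in\Hom(\Gamma,\Z)$. We fix non-zero generators $m_1,\dots,m_s$ of $M$, put $M_r=\sigma\cap\frac1r\Gamma$, and write $x^m$ for the monomial attached to $m$.

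Let $(A,M)$ be a local prelog ring with $A$ noetherian. Then $A_r=A\otimes_{\Z[M]}\Z[M_r]$ is finite over $A$, and local with residue field $k$. Choose a complete regular local ring $B$ mapping onto $\hat A$. Let $R=B[[M]]$, let $J$ be the kernel of the induced surjection $R\to\hat A$, and let $f_1,\dots,f_c$ be minimal generators of $J$. Put
\[R_r=R\otimes_{\Z[M]}\Z[M_r]=B[[M_r]],\qquad S=R/J,\qquad S_r=R_r/JR_r=\widehat{A_r}.\]
By Hochster's theorem $R_r$ is Cohen--Macaulay, of dimension $d+\dim B$. For $u\in\Gamma\otimes\mathbb Q$, consider the \emph{conic module} (see \cite[\S3]{FMS})
\[D(u)=R\otimes_{\Z[M]}\Z[\Gamma\cap(\sigma-u)].\]
The set $\Gamma\cap(\sigma-u)$ depends only on the integers $\lfloor\ell_h(u)\rfloor$, and
\begin{equation}\label{dec}
R_r=\bigoplus_{u\in\frac1r\Gamma/\Gamma}x^uD(u).
\end{equation}

\begin{lemma}\label{present}
Let $r\ge1$.
\begin{enumerate}
\item[(i)] The $f_i$ generate $JR_r$ minimally, and $H_2(A_r,M_r)\cong H_2(A,M)$.
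\item[(ii)] $H_n(A_r,M_r)\cong H_{n-1}(R_r,S_r,k)$ for all $n\ge3$.
\item[(iii)] $H_3(A_r,M_r)=0$ if and only if $f_1,\dots,f_c$ is a regular sequence in $R$. In that case $H_n(A_r,M_r)=0$ for all $n\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dec}, $R$ is a direct summand of $R_r$. So no $f_i$ is an $R_r$-linear combination of the others.

By flat base change $H_*(A_r,S_r,k)=0$, so $H_n(A_r,M_r)=H_n(S_r,M_r)$. Since $R_r\otimes^{\mathbf L}_{\Z[M_r]}\Z\simeq B$, Proposition~\ref{split} gives $H_n(R_r,M_r)=0$ for $n\ge2$. The Jacobi--Zariski sequence of $(R_r,M_r)\to(S_r,M_r)\to(k,M_r/\mm_{M_r})$ now gives (ii). With Proposition~\ref{split}, it also identifies $H_2(S_r,M_r)$ with the kernel of $JR_r\otimes_{R_r}k=J/\mm_RJ\to\mm_B/\mm_B^2$, which does not depend on $r$.

Finally, $H_2(R_r,S_r,k)=0$ if and only if the $f_i$ form a regular sequence in $R_r$, and then the higher modules vanish \cite[6.25]{An}. As $R\subset R_r$ is a finite extension of Cohen--Macaulay local rings, regularity of the sequence in either ring means $c+\dim R/J=\dim R$.
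\end{proof}

\begin{example}\label{cone}
Let $M\subset\N^2$ be generated by $(2,0),(1,1),(0,2)$, and let $A=B=k$. Then $R$ is a singular hypersurface, and $H_n(A,M)=H_{n-1}(R,k,k)$ is non-zero for $n=3$ and zero for all $n\ge4$. So the next theorem fails for $r=1$ in every degree $n\ge4$.
\end{example}

\begin{theorem}\label{main}
There is an integer $r_0$, depending only on $M$, such that for every local prelog ring $(A,M)$ with $A$ noetherian and every $r\ge r_0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(A,M)$ is a log complete intersection.
\item[(ii)] $H_n(A_r,M_r)=0$ for all $n\ge3$.
\item[(iii)] $H_n(A_r,M_r)=0$ for some $n\ge3$.
\end{enumerate}
Moreover, $H_2(A_r,M_r)=0$ if and only if $(A,M)$ is log regular, and then these conditions hold.
\end{theorem}

\begin{proof}
Lemma~\ref{present} and Theorem~\ref{regular} give everything except (iii)$\Rightarrow$(i). For this we apply Proposition~\ref{gap} over $R_r$, carry its conclusion over to $R_2$, and apply Proposition~\ref{bound} there.

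\emph{Step 1: choice of $r_0$.} By \cite[\S4 and \S6]{FMS}, for all large $b$ every conic module of $k[M]$ is a summand of $k[M_b]$, and then
\[\gldim\End_{k[M]}(k[M_b])=d.\]
The field $k$ is arbitrary, and the condition on $b$ does not involve it. Fix such a $b$ and put $q=2b$.

For $\Phi\subset\{1,\dots,s\}$ let $m_\Phi=\sum_{j\in\Phi}m_j$. Define the \emph{type} of a pair $(u,\lambda)\in(\Gamma\otimes\mathbb R)\times(0,1)$ to be the family of integers $\lfloor\ell_h(u-\lambda m_\Phi)\rfloor$, for all $h$ and $\Phi$. Let $\xi$ be a small vector in the interior of $\sigma$. Then $(u+\xi,\frac12)$ has the same type as $(u,\frac12)$, and none of the numbers $\ell_h(u+\xi-\frac12m_\Phi)$ is an integer. So the pairs of this type fill a set with non-empty interior. Since $\frac1q\Gamma/\Gamma$ is finite, there is $r_0$ such that for all $r\ge r_0$:
\begin{equation}\label{type}
\text{for each }u\in\tfrac1q\Gamma,\text{ some }(u',\lambda)\in\tfrac1r\Gamma\times\tfrac1r\Z\text{ with }0<\lambda<1\text{ has the type of }(u,\tfrac12).
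\end{equation}
Assume that $r\geq r_0$ and that (iii) holds. Then $H_{n-1}(R_r,S_r,k)=0$, and we must show that $f_1,\dots,f_c$ is a regular sequence.

\emph{Step 2: a family of Koszul complexes.} Adjoin to $B$ square roots of a regular system of parameters. This is a finite free extension of regular local rings with the same residue field. It affects neither the vanishing just stated, nor the minimality of the $f_i$, nor the conclusion. So we may assume that, for a regular system of parameters $(z_l)$ of $B$,
\[f_i=\sum_ja_{ij}x^{m_j}+\sum_la'_{il}z_l,\qquad a_{ij}\in R,\quad a'_{il}\in\mm_R.\]

For an integer $p\ge2$ and $\lambda\in\frac1p\Z\cap(0,1)$, let $Z_{p,\lambda}$ be the Koszul algebra over $R_p$ with $\partial\eta_j=x^{\lambda m_j}$ and $\partial\zeta_l=z_l$. Its homology has finite length. Let $K$ be the Koszul algebra of the $f_i$ over $R$. We make $Z_{p,\lambda}$ a dg $R_p\otimes_RK$-module by letting $e_i$ act as multiplication by
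\[\sum_ja_{ij}x^{(1-\lambda)m_j}\eta_j+\sum_la'_{il}\zeta_l,\]
whose boundary is $f_i$. By \eqref{dec}, $Z_{p,\lambda}$ is the direct sum, over $u\in\frac1p\Gamma/\Gamma$, of the dg $K$-modules
\[Z(u,\lambda)=\bigoplus_{\Phi,\Psi}x^{u-\lambda m_\Phi}D(u-\lambda m_\Phi)\,\eta_\Phi\zeta_\Psi,\]
where $\eta_\Phi\zeta_\Psi$ runs over the exterior monomials. Up to fixed signs, the components of $\partial$ are the $z_l$ and the inclusions $D(u-\lambda m_{\Phi\cup\{j\}})\to D(u-\lambda m_\Phi)$ for $j\notin\Phi$. The components of $e_i$ are the $a'_{il}$ and the maps
\[a_{ij}x^{m_j}\colon D(u-\lambda m_\Phi)\longrightarrow D(u-\lambda m_{\Phi\cup\{j\}}).\]
Hence, up to isomorphism, \emph{the dg $K$-module $Z(u,\lambda)$ depends only on the type of $(u,\lambda)$}.

\emph{Step 3: passing from $R_r$ to $R_2$.} For every $\lambda\in\frac1r\Z\cap(0,1)$, Proposition~\ref{gap} applied to $R_r\to S_r$ shows that
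\[\langle Z_{r,\lambda},S_r\rangle_{R_r}=\bigoplus_{u'\in\frac1r\Gamma/\Gamma}\langle Z(u',\lambda),S\rangle_R\]
has bounded homology. By \eqref{type} and Step 2, so does every summand of the finite sum
\[\bigoplus_{u\in\frac1q\Gamma/\Gamma}\langle Z(u,\tfrac12),S\rangle_R=\langle Z_{q,1/2},S_q\rangle_{R_q}=\langle Z_{2,1/2},S_q\rangle_{R_2}.\]
On $Z_{2,1/2}$, both $\partial$ and the $e_i$ vanish modulo the maximal ideal of $R_2$.

\emph{Step 4: the noncommutative resolution.} The algebra $\Lambda=\End_{R_2}(R_q)$ acts on $S_q=R_q/JR_q$, whose support over $R_2$ is $V(JR_2)$. We claim that $\gldim\Lambda\le\dim R_2$.

For a domain $C$ put $\Lambda_C=\End_{C[M_2]}(C[M_q])$. The $C[M_2]$-module $C[M_q]$ is a direct sum of monomial fractional ideals. So $\Lambda_C$ is free over $C$ on the multiplications by monomials which send one summand into another, and this basis does not depend on $C$. By flatness $\Lambda=R_2\otimes_{B[M_2]}\Lambda_B$. Hence $(z_l)$ is a central $\Lambda$-regular sequence, and
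\[\Lambda/(z_l)\Lambda=k[[M_2]]\otimes_{k[M_2]}\Lambda_k.\]
The inclusion $M_2\subset M_q$ is isomorphic to $M\subset M_b$, so $\gldim\Lambda_k=d$. A simple $\Lambda$-module is killed by the maximal ideal of $R_2$. It therefore has projective dimension at most $d$ over $\Lambda/(z_l)\Lambda$, and at most $d+\dim B$ over $\Lambda$. The global dimension of a module-finite algebra over a noetherian local ring is attained on a simple module, so the claim follows.

Proposition~\ref{bound} now gives $c+\dim R_2/JR_2\le\dim R_2$, that is, $c+\dim R/J\le\dim R$. So $f_1,\dots,f_c$ is part of a system of parameters of the Cohen--Macaulay ring $R$, and is a regular sequence.
\end{proof}

In the first degree in which roots are needed, we can give the optimal bound.

\begin{proposition}\label{four}
For every $r\ge2$, $(A,M)$ is a log complete intersection if and only if $H_4(A_r,M_r)=0$.
\end{proposition}

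\begin{proof}
Map $Q=B[[X_1,\dots,X_s]]$ onto $R_r$ by $X_j\mapsto x^{m_j/r}$, and let $\mathfrak b_0\subset\mathfrak b$ be the kernels of $Q\to R_r$ and $Q\to S_r$. We first show that $\mathfrak b_0\otimes_Qk\to\mathfrak b\otimes_Qk$ is injective. In $k[X]$, let $\mathfrak c=\ker(k[X]\to k[M_r])$, $\nn=(X_1,\dots,X_s)$ and $\qq=(X_1^2,\dots,X_s^2)$. We have $\mathfrak b_0\otimes_Qk=\mathfrak c/\nn\mathfrak c$ and $\mathfrak b\subset\mathfrak b_0+\mm_BQ+(X_1^r,\dots,X_s^r)$. So it suffices to prove $\mathfrak c\cap\qq\subset\nn\mathfrak c$.

Grade $k[X]$ by $M$, with $X_j$ in degree $m_j$. Two monomials of degree $u$ with a common variable are congruent modulo $\nn\mathfrak c$. If two monomials of degree $u$ are divisible by $X_i^2$ and $X_j^2$ respectively, then $2(u-m_i-m_j)\in M$. By saturation some monomial of degree $u$ is divisible by $X_iX_j$. So all monomials of degree $u$ in $\qq$ are congruent modulo $\nn\mathfrak c$. The coefficients of a homogeneous element of $\mathfrak c$ add up to zero, and the inclusion follows.

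By the Jacobi--Zariski sequence, $H^2(R_r,S_r,k)\to H^2(Q,S_r,k)$ is therefore injective. Suppose that $H_3(R_r,S_r,k)=0\ne H_2(R_r,S_r,k)$. A minimal complex $L$ representing $\LL_{S_r|R_r}$ has $L_3=0\ne L_2$, so a coordinate form on $L_2$ is a cocycle. Hence $H^2(Q,S_r,S_r)\to H^2(Q,S_r,k)$ is non-zero. Now $H^2(Q,S_r,-)$ is naturally a quotient of $\Hom_{S_r}(H,-)$, where $H$ is the first Koszul homology module of minimal generators of $\mathfrak b$ \cite[15.12]{An}. So $H$ has a non-zero free summand. By Gulliksen's theorem \cite[Proposition 1.4.9 and its proof]{GL}, this is impossible for an ideal of finite projective dimension. We conclude by Lemma~\ref{present}.
\end{proof}

\begin{remark}\label{last}
(i) Sch\"urg's preprint \cite{Sc} shows that for a surjection of noetherian local rings of positive residue characteristic, eventual vanishing of Andr\'e--Quillen homology implies vanishing from degree $3$ on. With Proposition~\ref{four} this gives, for $\operatorname{char}k>0$ and any $r\ge2$, that $(A,M)$ is a log complete intersection if and only if $H_n(A_r,M_r)=0$ for all large $n$.

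(ii) For $\operatorname{char}k=0$, the results of \cite{AI} allow $r_0=\max(d,1)$. Let $\nn$ be the maximal ideal of the rational singularity $k[[M_r]]$, and $(y)$ a minimal reduction of $\nn$. The Brian\c{c}on--Skoda theorem \cite{LT} gives $\nn^d\subset(y)$. Since $x^{m_j}\in\nn^r$, for $r\geq d$ the map $R_r\to k[[M_r]]/(y)$ factors through $S_r$. This map is a quotient by a regular sequence, so $R_r\to S_r$ is almost small \cite[\S4]{AI}. In residue characteristic zero, an almost small homomorphism whose homology with coefficients in $k$ vanishes in one degree $\ge3$ is a complete intersection \cite[5.6, 6.4]{AI}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} M. Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Springer, 1974.

\bibitem{Av98} L. L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

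\bibitem{Av99} L. L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999), 455--487.

\bibitem{AB} L. L. Avramov, R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra 230 (2000), 24--67.

\bibitem{AI} L. L. Avramov, S. Iyengar, \emph{Andr\'e--Quillen homology of algebra retracts}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 431--462.

\bibitem{Br} B. Briggs, \emph{Vasconcelos' conjecture on the conormal module}, Invent. Math. 227 (2022), 415--428.

\bibitem{BI} B. Briggs, S. B. Iyengar, \emph{Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. 36 (2023), 291--310.

\bibitem{CM} J. Conde-Lago, J. Majadas, \emph{Homological characterization of regularity in logarithmic algebraic geometry}, J. Algebraic Geom. 31 (2022), 205--260; arXiv:1803.04752.

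\bibitem{FMS} E. Faber, G. Muller, K. E. Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. 351 (2019), 236--274.

\bibitem{Gu} T. H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. 34 (1974), 167--183.

\bibitem{GL} T. H. Gulliksen, G. Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Appl. Math. 20, 1969.

\bibitem{Ha} S. Halperin, \emph{The nonvanishing of the deviations of a local ring}, Comment. Math. Helv. 62 (1987), 646--653.

\bibitem{Ka} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994), 1073--1099.

\bibitem{LT} J. Lipman, B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. 28 (1981), 97--116.

\bibitem{Lo} R. Lodh, \emph{Toric flatness I}, arXiv:2610.11326.

\bibitem{Lu} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

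\bibitem{Ol} M. Olsson, \emph{The logarithmic cotangent complex}, Math. Ann. 333 (2005), 859--931.

\bibitem{Sc} T. Sch\"urg, \emph{Quillen's finiteness conjecture for the cotangent complex in positive characteristic}, arXiv:2610.03208.

\bibitem{SV} \v{S}. \v{S}penko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017), 3--67.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Ta} R. Takeuchi, \emph{A criterion for log regularity via log Frobenius--Witt differentials}, arXiv:2604.17394.

\end{thebibliography}

\end{document}
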